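\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\QLS}{\mathrm{QLS}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}

\title[A positive formula for Betti numbers of quiver varieties]
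{A positive combinatorial formula for the Betti numbers of all Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 05E10, 16G20, 17B37}

\begin{document}

\begin{abstract}
We prove that the Betti numbers of the Nakajima quiver varieties of an arbitrary quiver count the rigged configurations that are erased by a simple box-removing game. Like quantum Lakshmibai--Seshadri paths in finite type, these configurations have a product decomposition under which the degree becomes an energy function. For a quiver without loops they form a crystal, and we obtain a positive fermionic formula for the graded multiplicities in every symmetric Kac--Moody type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Fg$ be a simple Lie algebra and $\lambda$ a dominant weight. By the work of Lenart--Naito--Sagaki--Schilling--Shimozono \cite{LNSSS}, Feigin--Makedonskyi \cite{FM} and Nomoto \cite{No}, the graded characters of the Weyl module of highest weight $\lambda$ and of its generalizations are sums over the set $\QLS(\lambda)$ of quantum Lakshmibai--Seshadri paths. This model has three main features: it involves no signs; it is a product of the models for fundamental weights, with the degree given by an energy function; and it is a crystal.

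In types $A$, $D$, $E$, the graded character of the Weyl module is the generating function $\gch\FM(\lambda)$ of the Betti numbers of Nakajima's quiver varieties $\FM(v,\lambda)$; see \cite{KN}. This generating function is defined for every quiver. It can be computed by Nakajima's algorithm \cite{N2}, or by Hausel's formula \cite{H1,H2}, which writes it as a quotient of two infinite series. Both methods involve cancellation, as does the fermionic formula of \cite{Mo}. Positive formulas are known in finite type, for the Jordan quiver and cyclic quivers, where one counts torus fixed points (see, e.g., \cite{NY}), and when all $v_i\le 1$ \cite{HS,AMR}. To our knowledge, none has been available for a general quiver.

In this paper we construct a model for every quiver, with multiple edges and loops allowed. A rigged configuration is a finite collection of strings of boxes, each colored by a vertex and labeled by an integer. As long as some label is positive, we remove boxes and adjust the labels by the rule of Definition~\ref{dfn:move}. The configuration is \emph{erasable} if nothing is left at the end; the order of the moves does not matter. Let $\B(\lambda)$ be the set of erasable configurations whose labels of color $i$ are at most $\lambda_i$, graded by the explicit quadratic function \eqref{eq:deg}.

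\begin{theor}[= Theorem \ref{thm:main}]\label{A}
For every quiver and every $\lambda$, we have
\[
\gch\FM(\lambda)=\gch\B(\lambda).
\]
That is, if $\dim\FM(v,\lambda)=2d$, then $b_{2k}(\FM(v,\lambda))$ is the number of elements of $\B(\lambda)$ of degree $d-k$ that have $v_i$ boxes of color $i$ for each $i$.
\end{theor}

The other two features of $\QLS(\lambda)$ also persist.

\begin{theor}[= Theorem \ref{thm:energy}]\label{B}
For every quiver there are associative bijections $\B(\lambda)\times\B(\mu)\to\B(\lambda+\mu)$. They give set-theoretic solutions of the Yang--Baxter equation, and the degree on a product is the corresponding energy function.
\end{theor}

\begin{theor}[= Theorem \ref{thm:crystal}]\label{C}
If the quiver has no loops, then $\B(\lambda)$ is a disjoint union of highest weight crystals for its Kac--Moody algebra, and
\[
\gch\FM(\lambda)=e^{-\lambda}\sum_{H}q^{\deg H}\ch L(\wt H),
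\]
where $H$ runs over the elements of $\B(\lambda)$ with nonnegative riggings.
\end{theor}

In finite type, a configuration with nonnegative riggings is automatically erasable. Theorem~\ref{C} then becomes the fermionic formula for Betti numbers conjectured by Lusztig \cite{L}, which is known from \cite{AK,DK,KN}. Thus erasability is the extra condition that makes this formula true in general. Theorem~\ref{A} also gives a combinatorial meaning to every coefficient of a Kac polynomial $A_\beta(q)$ when some coordinate of $\beta$ is $1$. For other $\beta$ we obtain only the plethystic exponential of these polynomials (Corollary~\ref{cor:kac}).

The main step is a bijective division in Hausel's formula: every configuration factors uniquely into the remainder left by the game and an erasable configuration (Theorem~\ref{thm:factor}). Our box-removing move is the elementary step of the Kerov--Kirillov--Reshetikhin bijection \cite{KKR,KSS}; it is also the $*$-crystal operator of Salisbury--Scrimshaw \cite{SS2}. The new point is to apply it to all configurations, including those that cannot be erased. The reduction to rank two is in the spirit of \cite{St}, and the use of a covering graph follows \cite{SS1}. When all $v_i\le1$, the game is Dhar's burning algorithm \cite{D}, and Theorem~\ref{A} amounts to Merino's theorem on the Tutte polynomial \cite{Me}.

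The paper is arranged as follows. Section 2 recalls the formulas of Hausel and Hua. Section 3 introduces erasable configurations. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 4, 5 and 6, respectively.

\section{Quiver varieties and their graded characters}

Let $Q$ be a finite quiver with vertex set $I$, and set $\N:=\Z_{\ge0}$. For $i\ne j$, let $-c_{ij}$ be the number of edges joining $i$ and $j$, in either direction. Set $c_{ii}:=2-2g_i$, where $g_i$ is the number of loops at $i$. We call $i$ \emph{real} if $g_i=0$, and \emph{imaginary} otherwise.

For $v,\lambda\in\N^I$, let $\FM(v,\lambda)$ be the smooth quiver variety with dimension vector $v$ and framing $\lambda$ \cite{N1}. It has no odd cohomology, and it is empty or of dimension $2d(v,\lambda)$, where $d(v,\lambda):=\sum_i\lambda_iv_i-\frac12\sum_{i,j}c_{ij}v_iv_j$. With $z^v:=\prod_iz_i^{v_i}$, we set
\[
\gch\FM(\lambda):=\sum_{v\in\N^I}\sum_{k\ge0}b_{2k}(\FM(v,\lambda))\,q^{d(v,\lambda)-k}z^v .
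\]

For a partition $\pi$, let $\ell(\pi)$ be the number of its parts and $N_m(\pi)$ the multiplicity of the part $m$. Set $\langle\pi,\pi'\rangle:=\sum_{a,b}\min(\pi_a,\pi'_b)$, and define
\[
\Omega_\lambda:=\sum_{(\pi^i)_{i\in I}}
\frac{q^{\sum_i\lambda_i\ell(\pi^i)-\frac12\sum_{i,j}c_{ij}\langle\pi^i,\pi^j\rangle}}
{\prod_{i,m}\prod_{r=1}^{N_m(\pi^i)}(1-q^{-r})}\ \prod_iz_i^{|\pi^i|},
\]
where the sum is over $I$-tuples of partitions.

\begin{sthm}[{\cite{H1}, \cite[Theorem 1]{H2}}]\label{thm:hausel}
We have $\gch\FM(\lambda)=\Omega_\lambda/\Omega_0$.
\end{sthm}

The proof of this theorem in \cite[Section 2]{H2} allows loops. Next, let $A_\beta(q)=\sum_jt^\beta_jq^j$ be the Kac polynomial, which counts the absolutely indecomposable representations of $Q$ of dimension vector $\beta$ over $\mathbb F_q$.

\begin{sthm}[{\cite[Theorem 4.9]{Hu}}]\label{thm:hua}
Expanded in powers of $q$, the series $\Omega_0$ equals
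$\prod_{\beta\ne0}\prod_{j,r\ge0}(1-q^{j+r}z^\beta)^{t^\beta_j}$.
\end{sthm}

\section{Erasable rigged configurations and their graded characters}

\subsection{Rigged configurations}

A \emph{string} is a triple $p=(i_p,m_p,y_p)\in I\times\Z_{>0}\times\Z$, whose entries are its \emph{color}, \emph{length} and \emph{label}. An \emph{$i$-string} is a string of color $i$. A (rigged) \emph{configuration} is a finite multiset $R$ of strings. Let $|R|\in\N^I$ record the total length of the strings of each color. We set
\begin{align}
V_i(t)&:=-\sum_{p\in R}c_{i,i_p}\min(t,m_p)\qquad(i\in I,\ t\in\N\cup\{\infty\}),\notag\\
\kappa_i(R)&:=\max\bigl(\{0\}\cup\{y_p\mid i_p=i\}\bigr),\notag\\
\deg R&:=\sum_{p\in R}y_p-\frac12\sum_{p,p'\in R}c_{i_p,i_{p'}}\min(m_p,m_{p'}).\label{eq:deg}
\end{align}
The \emph{rigging} of $p\in R$ is $x_p:=y_p+V_{i_p}(m_p)$. Once all colors and lengths in $R$ are known, the label and the rigging of a string determine each other.

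Let $\RC(\lambda)$ be the set of configurations with $\kappa_i\le\lambda_i$ for all $i$. In the usual terminology, this says that each rigging is at most the vacancy number $\lambda_i+V_i(m)$; no lower bound is imposed. For a set $X$ of configurations, put $\gch X:=\sum_{R\in X}q^{\deg R}z^{|R|}$. The multisets of $N$ integers not exceeding $n$, counted by their sum, have the generating function $q^{Nn}/\prod_{r=1}^N(1-q^{-r})$. Hence
\begin{equation}\label{eq:RC}
\gch\RC(\lambda)=\Omega_\lambda,
\end{equation}
where the right-hand side is expanded in powers of $q^{-1}$.

\subsection{Moves}

\begin{dfn}\label{dfn:move}
A \emph{move} of color $i$ and level $n\ge1$ on $R$ is one of the following operations.
\begin{enumerate}
\item Let $i$ be real and $\kappa_i(R)=n$. Take a shortest $i$-string with label $n$, say $(i,m,n)$. Replace it by $(i,m-1,n-1)$, or delete it if $m=1$. Subtract $c_{ij}$ from the label of every other string $(j,m',y)$ with $m'\ge m$. The result is denoted by $\delta_iR$, and the \emph{type} of the move is $(i,n)$.
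\item Let $i$ be imaginary and $(i,m,n)\in R$. Delete this string, and subtract $c_{ij}\min(m,m')$ from the label of every other string $(j,m',y)$. The \emph{type} of the move is $(i,m,n)$.
\end{enumerate}
We call $R$ \emph{stable} if it admits no move, that is, if $R\in\RC(0)$. We call $R$ \emph{erasable} if some sequence of moves takes it to $\emptyset$. Let $\B$ be the set of erasable configurations, and set $\B(\lambda):=\B\cap\RC(\lambda)$.
\end{dfn}

In both cases, the rule for the other strings says precisely that \emph{they keep their riggings}.

\begin{lem}\label{lem:move}
Let $n\ge1$.
\begin{enumerate}
\item For real $i$, the map $\delta_i$ is a bijection from $\{\kappa_i=n\}$ onto $\{\kappa_i<n\}$. If $n\ge2$, it deletes a string of $R$ if and only if $\kappa_i(\delta_iR)<n-1$.
\item A move of type $(i,n)$ lowers the degree by $n-1$ if it deletes a string, and preserves the degree otherwise. A move of type $(i,m,n)$ lowers the degree by $n+(g_i-1)m$.
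\end{enumerate}
\end{lem}

\begin{proof}
(1) After the move, the other $i$-strings of length $\ge m$ have labels $\le n-2$, and the shorter ones have labels $\le n-1$. So if $m>1$, the shortened string is a longest $i$-string with label $n-1$; if $m=1$, no $i$-string has this label. The inverse therefore lengthens by one box a longest $i$-string with label $n-1$, or creates a string of length $1$ if there is none. It gives this string the label $n$ and keeps all other riggings. This operation is defined on all of $\{\kappa_i<n\}$, and the new string is a shortest $i$-string with the largest label.

(2) For type $(i,n)$, let $\sigma$ be the sum of $c_{i,i_p}$ over the other strings $p$ of length $\ge m$. The half-sum in \eqref{eq:deg} drops by $1+\sigma$. The sum of the labels drops by $1+\sigma$ if $m>1$, and by $n+\sigma$ if $m=1$. For type $(i,m,n)$, let $\sigma$ be the sum of $c_{i,i_p}\min(m,m_p)$ over the other strings. The two drops are then $(1-g_i)m+\sigma$ and $n+\sigma$.
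\end{proof}

We write $\phi_i^n$ for the inverse of the bijection in (1). A \emph{history} of $R$ is the list $h$ of types of a sequence of moves starting from $R$. It determines the result, which we denote by $Rh$. Since a move can be undone from its type,
\begin{equation}\label{eq:cancel}
Rh=R'h\quad\Longrightarrow\quad R=R'.
\end{equation}
We write $R\sim R'$ if $R$ and $R'$ have the same set of histories. In this case $\kappa_i(R)=\kappa_i(R')$ for all $i$, and $Rh\sim R'h$ for every history $h$. By Lemma~\ref{lem:move} we then also have
\begin{equation}\label{eq:drop}
|R|-|Rh|=|R'|-|R'h|,\qquad \deg R-\deg Rh=\deg R'-\deg R'h.
\end{equation}

\begin{ex}
Let $Q$ have two vertices joined by three edges, and take $\lambda=(1,0)$, $v=(2,2)$. We write strings as (length, label), with color $1$ to the left of the bar. The elements of $\B(\lambda)$ with $|R|=v$ are the following.
\[
\begin{array}{l|l|l}
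R&\text{conditions}&\deg R\\\hline
(2,1)\mid(2,y)&-1\le y\le0&3+y\\
(1,1),(1,u)\mid(2,y)&0\le u\le1,\ -1\le y\le0&1+u+y\\
(1,1),(1,u)\mid(1,0),(1,0)&-3\le u\le-1&5+u\\
(1,1),(1,u)\mid(1,y),(1,y')&0\le u\le1,\ -2\le y\le0,&5+u+y+y'\\
&-3\le y'\le y&
\end{array}
\]
Their generating function is $q^6+2q^5+4q^4+6q^3+7q^2+5q+2$.
\end{ex}

\section{Comparison of the two graded characters}

\subsection{Statement of the results}

\begin{thm}\label{thm:main}
For every quiver and every $\lambda\in\N^I$, we have $\gch\FM(\lambda)=\gch\B(\lambda)$.
\end{thm}

We deduce this from the next theorem, whose proof occupies Sections 4.2 and 4.3.

\begin{thm}\label{thm:factor}
Let $R$ be a configuration.
\begin{enumerate}
\item[(a)] All maximal sequences of moves from $R$ end at the same stable configuration $\st R$.
\item[(b)] For each stable $\omega$, there is a unique $R'\sim R$ with $\st R'=\omega$.
\end{enumerate}
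\end{thm}

The uniqueness in (b) follows from (a) and \eqref{eq:cancel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b(R)$ be the erasable configuration with $b(R)\sim R$, which is given by (b) for $\omega=\emptyset$. By (b) again, and because $\sim$ preserves each $\kappa_i$, the map
\begin{equation}\label{eq:bij}
\RC(\lambda)\to\RC(0)\times\B(\lambda),\qquad R\mapsto(\st R,\,b(R)),
\end{equation}
is a bijection. By \eqref{eq:drop}, both $|\cdot|$ and $\deg$ are additive under it. Hence \eqref{eq:RC} gives $\Omega_\lambda=\Omega_0\cdot\gch\B(\lambda)$, and we conclude by Theorem~\ref{thm:hausel}.
\end{proof}

\begin{cor}\label{cor:kac}
\begin{enumerate}
\item Suppose that $\beta_o=1$ for a vertex $o$. Delete $o$ from $Q$, let $v$ be the restriction of $\beta$ to the remaining vertices, and set $\lambda_i:=-c_{oi}$. Then
\[
A_\beta(q)=\sum_{R\in\B(\lambda),\ |R|=v}q^{g_o+\deg R}.
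\]
\item We have $\gch\B=\prod_{\beta\ne0}\prod_{j,r\ge0}(1-q^{j+r}z^\beta)^{-t^\beta_j}$.
\end{enumerate}
\end{cor}

\begin{proof}
The terms linear in $z_o$ in Theorem~\ref{thm:hua} give $q^{g_o}\Omega_\lambda=\Omega_0\sum_vA_{(v,1)}(q)z^v$, where $\Omega$ refers to the smaller quiver. This proves (1). For (2), let all $\lambda_i\to\infty$ in Theorem~\ref{thm:main}; then $\Omega_\lambda\to1$ coefficientwise in the $q$-adic topology.
\end{proof}

\subsection{The quiver of type $A_2$}

In this subsection, $I=\{1,2\}$, both vertices are real, and $c_{12}=-1$. The next two lemmas are a form of the compatibility of the bijection of \cite{KSS} with the combinatorial $R$-matrix. We prove them directly, since our riggings have no lower bound.

For $n_1\ge1$ and $R\in\RC(n_1,n_2)$, set
\[
\Delta_1R:=\begin{cases}
(R,0)&\text{if }\kappa_1(R)<n_1,\\
(\delta_1R,1)&\text{if }\kappa_1(R)=n_1\text{ and }\kappa_2(\delta_1R)\le n_2,\\
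(\delta_2\delta_1R,2)&\text{if }\kappa_1(R)=n_1\text{ and }\kappa_2(\delta_1R)=n_2+1.
\end{cases}
\]
We call the second component the \emph{letter}. We define $\Delta_2$ by exchanging the colors.

\begin{lem}\label{lem:Delta}
The map $\Delta_1$ is a bijection from $\RC(n_1,n_2)$ onto $\RC(n_1-1,n_2)\times\{0,1,2\}$.
\end{lem}

\begin{proof}
For the letters $0$ and $1$ this follows from Lemma~\ref{lem:move}, since $\phi_1^{n_1}$ does not raise labels of color $2$. For the letter $2$, let $\delta_1$ and $\delta_2$ select strings of lengths $m$ and $m'$. Then $m'\ge m$. After $\delta_1$, the $1$-strings of length $\ge m$ have labels $\le n_1-2$. Hence $\delta_2\delta_1R\in\RC(n_1-1,n_2)$.

Conversely, let $S\in\RC(n_1-1,n_2)$, and let $\phi_2^{n_2+1}$ produce a string of length $m'$. Afterward, the $2$-strings with label $n_2+1$ have length $\ge m'$, and the $1$-strings of length $\ge m'$ have labels $\le n_1-2$. So $\phi_1^{n_1}$ produces a string of length $\le m'$, and lowers every label $n_2+1$ of color $2$. Thus $\phi_1^{n_1}\phi_2^{n_2+1}S\in\RC(n_1,n_2)$.
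\end{proof}

Let $\tau$ be the permutation of $\{0,1,2\}^2$ that acts by $(2,0)\mapsto(0,2)\mapsto(1,1)\mapsto(2,0)$ and fixes the other pairs.

\begin{lem}\label{lem:square}
Let $n_1,n_2\ge1$ and $R\in\RC(n_1,n_2)$. Applying $\Delta_1$ and then $\Delta_2$ gives the same configuration as applying $\Delta_2$ and then $\Delta_1$. If $\Delta_i$ produces the letter $a_i$ in the first order and $a_i'$ in the second, then $(a_1',a_2')=\tau(a_1,a_2)$.
\end{lem}

\begin{proof}
Call $y-n_i$ the \emph{excess} of a string $(i,m,y)$. Let $p_i$ be a shortest $i$-string of $R$ with excess $0$, and $m_i$ its length; put $m_i=\infty$ if there is none. The assertion is symmetric in the colors, so we assume that $m_1\le m_2$. Strings that are never selected keep their riggings. It therefore suffices to compare the final lengths and excesses of the selected strings; those that reach length $0$ are deleted.

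\emph{Case 1: $m_2=\infty$.} Here $a_2'=0$. According as $a_1'=0,1,2$, the result in both orders is $R$, $\delta_1R$, $\delta_2\delta_1R$, and $(a_1,a_2)=(0,0),(1,0),(1,1)$. In the last case we use $\kappa_1(\delta_2\delta_1R)<n_1$, which holds by Lemma~\ref{lem:Delta}.

\emph{Case 2: $m_1=m_2=m<\infty$.} In the first order, $\Delta_1$ shortens $p_1$ and $p_2$. They get the excesses $-1$ and $0$, and all other excesses are then negative. If $m=1$, both strings are deleted and $(a_1,a_2)=(2,0)$. If $m>1$, then $\Delta_2$ shortens $p_2$ and $p_1$ once more, so that both have length $m-2$ and excess $-1$, and $(a_1,a_2)=(2,2)$. These outcomes for $p_1$ and $p_2$ are symmetric in the colors, and the assertion follows.

\emph{Case 3: $m_1<m_2<\infty$.} Let $p_3$ be a shortest $2$-string of $R$ with excess $-1$ and length in $[m_1,m_2-1]$. If there is none, let $p_3$ be $p_2$ after it has been shortened once. In either case $p_3$ has a length $r\in[m_1,m_2-1]$. Let $p_4$ be a shortest $1$-string of $R$ with excess $0$ and length $\ge m_2$, if one exists.

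In the first order, $\Delta_1$ shortens $p_1$ and then $p_2$, which gets excess $0$. The other $2$-strings of length $\ge m_2$ now have negative excess, so $\Delta_2$ begins by shortening $p_3$. At this point $p_1$ has excess $-1$. The excess of any other $1$-string has changed by $0,-2,-1,0$ according as its length lies in $[1,m_1)$, $[m_1,r)$, $[r,m_2)$, $[m_2,\infty)$. So $\Delta_2$ goes on to shorten $p_4$ if it exists, and stops otherwise.

In the second order, $\Delta_2$ shortens $p_2$, which gets excess $-1$. It then shortens $p_4$, if it exists, which gets excess $0$. Next, $\Delta_1$ shortens $p_1$. This raises the excesses of $p_2$ and $p_3$ to $0$ and lowers that of $p_4$ to $-2$. Finally $\Delta_1$ shortens $p_3$.

In both orders, $p_1$, $p_3$ and $p_4$ end with excess $-1$, and $p_2$ ends with excess $-2$ if it is not $p_3$. The pair of letters is $(2,2)$ in both orders if $p_4$ exists, and $(2,1)$ otherwise. This proves the lemma.
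\end{proof}

\begin{prop}\label{prop:A2}
Theorem \ref{thm:factor} holds in type $A_2$.
\end{prop}

\begin{proof}
Take a monotone lattice path from $n=(n_1,n_2)$ to $(0,0)$. Composing the maps $\Delta_i$ along it gives a bijection
\begin{equation}\label{eq:word}
\RC(n)\to\RC(0)\times\{0,1,2\}^{n_1+n_2}.
\end{equation}
Denote the first component by $\omega(R)$, and write $R\approx R'$ if the second components agree. By Lemma~\ref{lem:square}, neither $\omega(R)$ nor $\approx$ depends on the path. For a path through $n'\le n$, we have $R\in\RC(n')$ if and only if all letters between $n$ and $n'$ are $0$. Hence $\omega(R)$ and $\approx$ do not depend on $n$ either, and $\approx$ preserves $\kappa_1$ and $\kappa_2$.

Suppose that $R\approx R'$ and $\kappa_1(R)>0$. Take $n_1=\kappa_1(R)$, $n_2>\kappa_2(R)$, and a path starting with $\Delta_1$. Then $\Delta_1R=(\delta_1R,1)$, and likewise for $R'$. Thus $\omega(\delta_1R)=\omega(R)$ and $\delta_1R\approx\delta_1R'$. The same holds for $\delta_2$. Since $\omega(R)=R$ for stable $R$, this proves (a). It also shows, by induction on the size, that $R\approx R'$ implies $R\sim R'$. Hence (b) follows from the bijectivity of \eqref{eq:word}.
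\end{proof}

\subsection{Proof of Theorem \ref{thm:factor}}

For $J\subset I$, we define $J$-histories, $J$-stability and $\sim_J$ by allowing only moves with colors in $J$.

\begin{rem}\label{rem:sub}
A configuration amounts to two independent data: its strings with colors in $J$, including their labels; and the colors, lengths and riggings of its other strings. A move with color in $J$ acts on the first datum as it does for the full subquiver on $J$, and it fixes the second. So Theorem~\ref{thm:factor} for this subquiver implies the version for $Q$ in which only colors in $J$ are moved.
\end{rem}

To prove (a), it suffices to show that the results of any two moves from $R$ can be moved to a common configuration. Indeed, (a) then follows by induction on the size of $R$.

\subsubsection*{Step 1: no loops and no multiple edges}
For one vertex, or two nonadjacent vertices, the theorem follows from Lemma~\ref{lem:move}\,(1). Together with Proposition~\ref{prop:A2} and Remark~\ref{rem:sub}, this gives the theorem for moves in any $J$ with $\#J\le2$. In particular, (a) holds.

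For (b), we fix $\omega$ and construct $R'$ by induction on the size of $R$. If $R$ is stable, take $R'=\omega$. Otherwise, choose $i$ with $n:=\kappa_i(R)>0$, and set
\[
R':=\phi_i^n\bigl((\delta_iR)'\bigr).
\]
Then $\st R'=\omega$. Note that $(Sh)'=S'h$ for all $S$ smaller than $R$, by uniqueness.

Let $j\ne i$ and $J=\{i,j\}$. Take a maximal $J$-history $h$ of $R$ that begins with $(i,n)$, and set $\eta:=Rh$. Then $R'h=\eta'$, and $\eta'$ is $J$-stable because $\eta'\sim\eta$. By the theorem for $J$, there is $R''\sim_JR$ with $R''h=\eta'$. By \eqref{eq:cancel}, $R''=R'$. Thus $R'\sim_JR$, and so $\kappa_j(R')=\kappa_j(R)$. If this number is positive, let $k$ be a maximal $J$-history of $\delta_jR$. Then $(\delta_jR')k=\eta'=(\delta_jR)'k$, and hence $\delta_jR'=(\delta_jR)'$. So $R$ and $R'$ admit the same first moves, with equivalent results. This means that $R'\sim R$.

\subsubsection*{Step 2: no loops}
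Order $I$, and take $N\ge1$ with $N\ge-c_{ij}$ for all $i,j$. On $I\times\Z/N\Z$, join $(i,a)$ to $(j,a+u)$ for $i<j$ and $0\le u<-c_{ij}$. Step 1 applies to this graph. Its vertices over a given $i$ are mutually nonadjacent, and each of them has $-c_{ij}$ neighbors over $j\ne i$.

Let $\widetilde R$ be obtained by copying the $i$-strings of $R$, with their labels, to every vertex over $i$. By the definitions,
\[
\widetilde{\delta_iR}=\Bigl(\prod_a\delta_{(i,a)}\Bigr)\widetilde R,\qquad
\widetilde{\phi_i^nR}=\Bigl(\prod_a\phi^n_{(i,a)}\Bigr)\widetilde R .
\]
So $h$ is a history of $R$ if and only if its lift $\widetilde h$ is a history of $\widetilde R$, and (a) follows. For (b), take $S\sim\widetilde R$ with $\st S=\widetilde\omega$, and a maximal history $h$ of $R$. Undoing $\widetilde h$ from $\widetilde\omega$ shows that $S=\widetilde{R'}$ for some $R'$. Then $R'\sim R$ and $\st R'=\omega$.

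\subsubsection*{Step 3: the general case}
We treat equal imaginary strings as distinct individuals. Let $X$ be a set of imaginary strings of $R$. Form a quiver $Q_X$ without loops whose vertices are the real vertices of $Q$ and the elements of $X$. Each of these has a color in $I$, and we join two distinct vertices of colors $i$ and $j$ by $-c_{ij}\ge0$ edges.

Fix $N\ge0$ with $y_p+N\ge m_p$ for all $p\in X$. This inequality persists under moves, since they never lower the label of a surviving imaginary string. Let $\widehat R$ be the configuration for $Q_X$ consisting of the real strings of $R$ and the strings $(p,m_p,y_p+N)$, $p\in X$. A move of real color on $R$ corresponds to the same move on $\widehat R$. The deletion of $p\in X$ corresponds to $\delta_p^{m_p}$, and it is allowed exactly when $\kappa_p>N$. Call a concatenation of these operations \emph{admissible}; this property depends only on the history. The admissible sequences from $\widehat R$ correspond to the sequences from $R$ that delete no imaginary string outside $X$. Along them, the imaginary strings outside $X$ keep their riggings.

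For (a), let $X$ consist of all imaginary strings of $R$. Given two moves from $R$, let $J$ be the set of corresponding vertices of $Q_X$. After either move, delete the remaining strings of $J\cap X$, and then make real moves in $J$ as long as possible. Both sequences are admissible and end in a $J$-stable configuration. By Step 2 and Remark~\ref{rem:sub}, the results agree. This proves (a). It also shows that all maximal sequences from $R$ delete the same set of imaginary strings.

For (b), let $X$ be this set, and let $h$ be a maximal history of $R$. By Step 2, there is $S\sim\widehat R$ such that $\st S$ consists of the real strings of $\omega$. Undoing the lift of $h$ shows that $S$ has exactly one string of each color $p\in X$. It has length $m_p$, and its label is $\kappa_p(S)=y_p+N$. Let $R'$ consist of the real strings of $S$, the strings in $X$, and the imaginary strings of $\omega$, the last taken with the riggings that they have in $\omega$. Then $\widehat{R'}=S$ and $R'h=\omega$. Hence no sequence of moves from $R$ or from $R'$ deletes an imaginary string outside $X$. Since $\widehat{R'}\sim\widehat R$, we obtain $R'\sim R$. This completes the proof of Theorem~\ref{thm:factor}. \qed

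\section{Product decomposition and the energy function}

\subsection{The product}

Let $R[\lambda]$ be obtained from $R$ by subtracting $\lambda_i$ from each label of color $i$. The moves on $R[\lambda]$ correspond to those moves on $R$ whose level exceeds $\lambda_i$, where $i$ is the color. So \eqref{eq:bij}, applied to shifted configurations, gives a bijection
\[
\RC(\lambda)\times\B(\mu)\to\RC(\lambda+\mu),\qquad(R,b)\mapsto R\otimes b,
\]
where $S=R\otimes b$ is characterized by $\st(S[\lambda])=R[\lambda]$ and $S[\lambda]\sim b$. We have $|S|=|R|+|b|$. Since $S$ can be moved to $R$, this restricts to a bijection $\B(\lambda)\times\B(\mu)\to\B(\lambda+\mu)$. We define
\begin{gather*}
\sigma:\B(\lambda)\times\B(\mu)\xrightarrow{\ \sim\ }\B(\lambda+\mu)\xrightarrow{\ \sim\ }\B(\mu)\times\B(\lambda),\\
E(b,b'):=\deg(b\otimes b')-\deg b-\deg b'\qquad(b\in\B(\lambda),\ b'\in\B(\mu)).
\end{gather*}

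\subsection{The energy function}

\begin{thm}\label{thm:energy}
\begin{enumerate}
\item The product $\otimes$ is associative, and the maps $\sigma$ satisfy the Yang--Baxter equation.
\item Let $b_k\in\B(\lambda^k)$ for $1\le k\le n$. For $j<k$, let $b_j^{(k)}\in\B(\lambda^j)$ be obtained by carrying the $j$-th factor to position $k-1$ by the maps $\sigma$. Then
\[
\deg(b_1\otimes\cdots\otimes b_n)=\sum_k\deg b_k+\sum_{j<k}E(b_j^{(k)},b_k).
\]
If all $\lambda^k$ are equal, the last sum is $\sum_{k=1}^{n-1}k\,E(b_k,b_{k+1})$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $S=R\otimes(b\otimes b')$, where $R\in\B(\lambda)$, $b\in\B(\mu)$ and $b'\in\B(\nu)$. From $S[\lambda]\sim b\otimes b'$ we get $S[\lambda+\mu]\sim(b\otimes b')[\mu]\sim b'$. Thus $S=T\otimes b'$ for some $T\in\B(\lambda+\mu)$. A history that takes $S[\lambda]$ to $T[\lambda]$ by moves of levels $>\mu_i$ also takes $b\otimes b'$ to $b$. So $T[\lambda]\sim b$. Moreover $\st(T[\lambda])=\st(S[\lambda])=R[\lambda]$, and hence $T=R\otimes b$. By associativity, both sides of the Yang--Baxter equation equal the identification of two triple products through $\B(\lambda+\mu+\nu)$.

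(2) Let $T=b_1\otimes\cdots\otimes b_{k-1}$ and $S=T\otimes b_k$. Let $r_i$ be the number of $i$-strings that are deleted in passing from $S$ to $T$. The shift by $\lambda$ lowers the degree by $\lambda_i$ for each $i$-string. So the additivity of the degree under \eqref{eq:bij} gives
\begin{equation}\label{eq:energy}
\deg S=\deg T+\deg b_k+\sum_{j<k}\sum_i\lambda^j_ir_i .
\end{equation}
Fix $j<k$, and write $T=R\otimes b_j^{(k)}$ with $R\in\B(\nu)$, $\nu=\sum_{l<k,\,l\ne j}\lambda^l$. By (1), $S[\nu]\sim b_j^{(k)}\otimes b_k$. So a common history, with levels $>\lambda^j_i$, takes $S[\nu]$ to $T[\nu]$ and $b_j^{(k)}\otimes b_k$ to $b_j^{(k)}$. If $\lambda^j_i\ge1$, its moves of color $i$ have level $\ge2$. By Lemma~\ref{lem:move}\,(1), they then delete equally many $i$-strings in the two cases. Now \eqref{eq:energy} for two factors gives $\sum_i\lambda^j_ir_i=E(b_j^{(k)},b_k)$, and we sum over $j$ and $k$. The last assertion holds because $\sigma$ is the identity on $\B(\lambda)\times\B(\lambda)$.
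\end{proof}

\section{Crystal structure and the fermionic formula}

\subsection{The involution $*$ and the root operators}

From now on, $Q$ has no loops. Let $\Fg$ be the Kac--Moody algebra with Cartan matrix $(c_{ij})$, and let $L(\mu)$ be its irreducible module of highest weight $\mu$, with crystal $B(\mu)$. We regard $\lambda$ as a dominant weight, and put $z_i=e^{-\alpha_i}$ and $\wt R:=\lambda-\sum_i|R|_i\alpha_i$. Then $\langle\wt R,\alpha_i^\vee\rangle=\lambda_i+V_i(\infty)$.

Let $R^*$ be obtained by replacing each label $y_p$ by $-x_p$. This is an involution. We set
\[
\ve_i(R):=\kappa_i(R^*),\qquad e_iR:=(\delta_iR^*)^*,\qquad f_iR:=(\phi_i^{\ve_i(R)+1}R^*)^*,
\]
with $e_iR=0$ if $\ve_i(R)=0$. Thus $e_i$ shortens a shortest $i$-string with the smallest rigging $-\ve_i(R)$, raises its rigging by $1$, and keeps the \emph{labels} of all other strings. These are Schilling's operators \cite{S}. We use the theorem of Salisbury--Scrimshaw \cite{SS1} that the configurations generated from $\emptyset$ by the $f_i$ form a crystal isomorphic to $B(\infty)$.

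\begin{thm}\label{thm:crystal}
Let $\B(\lambda)^+$ be the set of elements of $\B(\lambda)$ with nonnegative riggings. Equip $\B(\lambda)$ with the operators $e_i$ and $f_i$, where $f_iR$ is replaced by $0$ if it is not in $\B(\lambda)$. Then
\[
\B(\lambda)\cong\bigsqcup_{H\in\B(\lambda)^+}B(\wt H),
\]
and the degree is constant on each component. Consequently,
\[
\gch\FM(\lambda)=e^{-\lambda}\sum_{H\in\B(\lambda)^+}q^{\deg H}\ch L(\wt H).
\]
\end{thm}

\subsection{Two lemmas}

Fix $R$ and $i$, and let $M$ consist of $0$ and the lengths of the $i$-strings. For $t\ge1$ we have
\begin{equation}\label{eq:second}
V_i(t-1)-2V_i(t)+V_i(t+1)=\sum_{p:\ m_p=t}c_{i,i_p}.
\end{equation}
So $V_i$ is concave between consecutive elements of $M$. Beyond $\max M$ it is concave and nondecreasing. We refer to these facts as \emph{concavity}. For $\theta\in\{0,1\}$, let $(L_\theta)$ be the condition that $x_p\ge-\theta m_p$ for all strings $p$.

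\begin{lem}\label{lem:lower}
The maps $\delta_i$ preserve $(L_0)$ and $(L_1)$. The maps $\phi_i^n$ and $f_i$ preserve $(L_1)$. In particular, every erasable configuration satisfies $(L_1)$.
\end{lem}

\begin{proof}
Let $\delta_i$ select $(i,m,n)$ with $m>1$, and put $g(t):=n+V_i(t)+\theta t$. For each $i$-string $p$ we have $g(m_p)=(n-y_p)+(x_p+\theta m_p)$. So $g\ge0$ on $M$, with strict inequality below $m$. By concavity, $g(m-1)\ge1$. This says that the new rigging $n-1+V_i(m-1)$ is at least $-\theta(m-1)$.

Let $\phi_i^n$ produce a string of length $m$, and put $g(t):=n-1+V_i(t)+t$, computed before the operation. Then $g\ge0$ on $M$, with strict inequality at elements $\ge m$. Also, $g$ is strictly increasing beyond $\max M$. Hence $g(m)\ge1$, and the new rigging $n+V_i(m)-2$ is at least $-m$.

Finally, let $f_i$ produce a string of length $m$. By $(L_1)$, we have $m\ge\ve_i(R)+1$. Only riggings of $i$-strings of length $\ge m$ are new or lowered, and they are at least $-\ve_i(R)-1$.
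\end{proof}

The next lemma extends commutation properties from \cite{KSS,SS2} to arbitrary configurations.

\begin{lem}\label{lem:commute}
We always have $\kappa_i(R)+\ve_i(R)+V_i(\infty)\ge0$. If $\ve_i(R)>0$, then for each $j\in I$ one of the following holds:
\begin{enumerate}
\item $\kappa_j(e_iR)=\kappa_j(R)$, and if this number is positive, then $\ve_i(\delta_jR)=\ve_i(R)$ and $\delta_je_iR=e_i\delta_jR$;
\item $j=i$, $\kappa_i(R)>0$, $e_iR=\delta_iR$, and $\kappa_i(R)+\ve_i(R)+V_i(\infty)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ne i$, (1) holds because $e_i$ keeps the labels of color $j$ and $\delta_j$ keeps the riggings of color $i$.

Put $\Pi(t):=\kappa_i(R)+\ve_i(R)+V_i(t)$. To an $i$-string we attach $u:=\kappa_i(R)-y\ge0$ and $w:=\ve_i(R)+x\ge0$, so that $u+w$ is the value of $\Pi$ at its length. By concavity, $\Pi\ge0$ everywhere. This proves the first assertion.

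The operator $e_i$ selects a shortest $i$-string $\bar p$ with $w=0$, say of length $\bar m$. Concavity gives $\Pi(\bar m-1)\ge1$, so the shortened string has $u\ge0$. This proves (1) if $\kappa_i(R)=0$. Otherwise $\delta_i$ selects a shortest $i$-string $p$ with $u=0$, say of length $m$, and likewise $\Pi(m-1)\ge1$. The assertion is now symmetric under $*$, so we assume that $m\le\bar m$. Then $\Pi\ge2$ on $M\cap[0,m)$. Call a string \emph{relevant} if its color is $i$ or adjacent to $i$.

\emph{Case 1: $\Pi(m-1)=1$.} Then $m-1\notin M$, and concavity forces $\Pi(m-2)=2$ and $\Pi(m)=0$. Hence we may take $\bar p=p$. By \eqref{eq:second}, no relevant string has length $m-1$. In either order, the two operators both select $p$ and leave it with length $m-2$ and $u=w=1$. They have the same effect on the other labels. So (1) holds.

\emph{Case 2: $\Pi(m-1)\ge2$, and $p$, $\bar p$ can be chosen distinct.} After $\delta_i$, the string $p$ has $w\ge1$ or is deleted, so $e_i$ still selects $\bar p$. After $e_i$, the string $\bar p$ has length $\ge m$, or has $u\ge1$, or is deleted. So $\delta_i$ may still select $p$. In both orders $p$ ends with $u=1$ and $\bar p$ with $w=1$, and the other labels agree. So (1) holds.

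\emph{Case 3: $\Pi(m-1)\ge2$, and necessarily $p=\bar p$.} Then $\Pi(m)=0$, and $p$ is the only $i$-string of length $m$. Let $s$ be the next element of $M$, with $s=\infty$ if there is none. By \eqref{eq:second} and $\Pi\ge0$, we have $\Pi(m-1)=2$ and $\Pi=0$ on $[m,s]$, and no other relevant string has length in $[m,s)$. Each of the two operators turns $p$ into a string of length $m-1$ with $u=w=1$. If $s=\infty$, no other label changes, and (2) holds. If $s<\infty$, the operator applied second selects a string of length $s$ and leaves it with $u=w=1$. The other labels agree in the two orders, and (1) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crystal}}

Let $R$ satisfy $(L_1)$ and $\ve_i(R)>0$. The string selected by $e_i$ has length $\ge\ve_i(R)$. We apply Lemma~\ref{lem:move} to $R^*$, noting that $\deg R^*=-\deg R$, and obtain
\begin{equation}\label{eq:e}
\ve_i(e_iR)=\ve_i(R)-1,\qquad f_ie_iR=R,\qquad\deg e_iR=\deg R.
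\end{equation}

We claim that $R\in\B$ if and only if $e_iR\in\B$. Suppose first that $R$ is stable. Then so is $e_iR$, by Lemma~\ref{lem:commute}. Moreover $e_iR\ne\emptyset$, since a stable configuration with one box has rigging $\le-2$. So neither is erasable. Suppose next that $\kappa_j(R)>0$. By Theorem~\ref{thm:factor}\,(a), moves do not affect erasability. In case (2) of Lemma~\ref{lem:commute} the claim is therefore clear. In case (1) it follows by induction on the size, applied to $\delta_jR$.

By this claim and Lemma~\ref{lem:lower}, $\B$ is closed under all $f_i$, and under all $e_i$ where they are nonzero. Now apply Theorem~\ref{thm:factor} to $R^*$. Part (a) and \eqref{eq:e} show that $\B$ is the disjoint union of the sets $C(H)$ generated by the $f_i$ from the elements $H\in\B$ with nonnegative riggings. The degree is constant on each of them. Part (b) gives a bijection $C(H)\to C(\emptyset)\cong B(\infty)$ that preserves $\ve_i$ and commutes with $e_i$ and $f_i$.

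It remains to determine $C(H)\cap\B(\lambda)$. Let $\ve_i(R)>0$. By Lemma~\ref{lem:commute}, we have $\kappa_j(R)=\kappa_j(e_iR)$ for $j\ne i$, and
\[
\kappa_i(R)=\max\{\kappa_i(e_iR),\,-\ve_i(R)-V_i(\infty)\}.
\]
Hence, for $R\in C(H)$,
\[
R\in\B(\lambda)\iff e_iR\in\B(\lambda)\ \text{ and }\ \ve_i(R)+\langle\wt R,\alpha_i^\vee\rangle\ge0 .
\]
So the intersection is empty unless $H\in\B(\lambda)$. In that case $\wt H$ is dominant, by the first assertion of Lemma~\ref{lem:commute}. The displayed recursion is then the one that defines $B(\wt H)$ inside $B(\infty)\otimes T_{\wt H}$. This proves the decomposition, and the character formula follows from Theorem~\ref{thm:main}. \qed

\begin{cor}
If $Q$ is of type $A$, $D$ or $E$, then every configuration with nonnegative riggings is erasable. Thus $\B(\lambda)^+$ is given by the classical conditions $0\le x_p\le\lambda_{i_p}+V_{i_p}(m_p)$.
\end{cor}

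\begin{proof}
By Lemma~\ref{lem:lower}, the stabilization of such a configuration has riggings $\ge0$ and labels $\le0$. If it has $k_{i,s}$ strings of color $i$ and length $\ge s$, then
\[
0\le\sum_p(x_p-y_p)=-\sum_{s\ge1}\sum_{i,j}c_{ij}k_{i,s}k_{j,s}.
\]
Since $(c_{ij})$ is positive definite, the stabilization is empty.
\end{proof}

\begin{rem}
Erasability cannot be omitted in general. For two vertices joined by two edges, $\{(1,1,0),(2,1,0)\}$ satisfies the classical conditions for every $\lambda$, but it is stable and nonempty.
\end{rem}

\end{document}
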